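# Flipped sceneries and the three problems of Austin, Eisner and Tao

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $k\ge4$, every bounded complex sequence is the normalized $k$-term correlation sequence of a projection under a mixing automorphism of the hyperfinite $\mathrm{II}_1$ factor. In particular, multiple recurrence of order four fails for ergodic von Neumann dynamical systems. The construction adapts the flipped-scenery idea of Huang, Shao and Ye. We also show that four is the exact threshold: for any two commuting trace-preserving automorphisms $\alpha,\beta$, the averages of $\alpha^n(a)\beta^n(b)$ converge in $L^2$. These results settle the three problems posed in the introduction of Austin, Eisner and Tao's paper.

## 1. Introduction

A *von Neumann dynamical system* $(M,\tau,\alpha)$ consists of a von Neumann algebra, a faithful normal tracial state, and a trace-preserving automorphism. It is *ergodic* if only scalars are fixed. It is *mixing* if $\tau(a\alpha^n(b))\to\tau(a)\tau(b)$ for all $a,b\in M$. Mixing implies ergodicity.

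Austin, Eisner and Tao [AET] asked how much of the multiple recurrence and convergence theory survives when $M$ is not abelian. They considered the following properties.

* *Order $k$ convergence:* the averages $\frac1N\sum_{n=1}^N\alpha^n(a_1)\cdots\alpha^{(k-1)n}(a_{k-1})$ converge in $L^2(\tau)$ for all $a_i\in M$.
* *Order $k$ recurrence on a dense set:* for every nonzero $a\ge0$ there is $c>0$ such that $\operatorname{Re}\tau(a\,\alpha^n(a)\cdots\alpha^{(k-1)n}(a))>c$ on a set of $n$ of positive lower density.

### Previous results

The following are proved in [AET].

* Both properties hold for all $k$ in asymptotically abelian systems.
* Both hold for $k=3$ in ergodic systems. Weak convergence in this case is due to Fidaleo [Fi1].
* Convergence can fail in ergodic systems for every $k\ge4$. In fact, the indicator of any set of integers is a correlation sequence of four unitaries.
* Recurrence on a dense set can fail for $k=3$ without ergodicity, and for odd $k\ge5$ with ergodicity.

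The counterexample for odd $k\ge5$ uses the five-term construction of Bergelson, Host, Kra and Ruzsa, which is known to have no four-term analogue [BHK]. The introduction of [AET] ends with three problems.

1. Does order 3 convergence hold, weakly or in norm, without ergodicity?
2. Does it hold for three commuting automorphisms, that is, for the averages of $\alpha_0^{-n}(\alpha_1^n(a_1)\alpha_2^n(a_2))$, possibly under ergodicity hypotheses?
3. Does recurrence on a dense set hold in ergodic systems for $k=4$, or for even $k\ge6$?

Fidaleo [Fi2] later treated some non-ergodic systems under extra hypotheses. Jamneshan and Spaas [JS] answered a separate, structural question of [AET] about compact extensions. To my knowledge, Problems 1–3 have remained open.

### New results

Let $R$ be the hyperfinite $\mathrm{II}_1$ factor.

**Theorem A.** *Let $k\ge4$, and let $(c_n)_{n\ge1}$ be any bounded complex sequence. There are a mixing automorphism $\alpha$ of $R$ and a nonzero projection $p\in R$ such that*
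$$\tau\big(p\,\alpha^n(p)\,\alpha^{2n}(p)\cdots\alpha^{(k-1)n}(p)\big)=c_n\,\tau(p)^k\qquad\text{for all }n\ge1 .$$

Taking $c_n=-1$ answers Problem 3 negatively for every even $k\ge4$. The theorem also strengthens the known counterexamples for $k\ge4$: the algebra is hyperfinite, a single projection is used, and the entire sequence is prescribed.

**Theorem B.** *Let $\alpha,\beta$ be commuting automorphisms of a von Neumann algebra $M$ that preserve a faithful normal state $\varphi$. For all $a,b\in M$, the averages*
$$\frac1{|I|}\sum_{n\in I}\alpha^n(a)\beta^n(b)$$
*over intervals $I\subset\mathbb Z$ converge in the norm $\|x\|_\varphi=\varphi(x^*x)^{1/2}$ as $|I|\to\infty$.*

The tracial case answers Problems 1 and 2 positively, with no ergodicity hypothesis. For Problem 1 take $\beta=\alpha^2$. For Problem 2 take $\alpha=\alpha_0^{-1}\alpha_1$ and $\beta=\alpha_0^{-1}\alpha_2$. Theorem B also shows that Theorem A is false for $k\le3$. For abelian $M$ it is the theorem of Conze and Lesigne [CL].

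### The idea

Huang, Shao and Ye [HSY] use a transformation $T$ that moves a walker to positions $s_n$ in a random scenery $\omega\in\{\pm1\}^{\mathbb Z}$. They put $S=\pi^{-1}T\pi$, where the flip $\pi$ multiplies $\omega(s)$ by a prescribed sign $\psi(s)$. If $f$ reads the colour under the walker, then
$$(f\circ T^n)(f\circ S^n)=\psi(s_n)/\psi(0).\tag{1}$$
The random colours cancel, and what remains is an arbitrary function of the walker's position. Flips of Bernoulli shifts go back to Furstenberg [Fu, p. 40]; see also [BL].

We arrange the same cancellation for a single automorphism at four times. A walker traces a closed four-sided path in each of two planar sceneries. In the first scenery the sides cancel in the pairs $(0,1)$ and $(2,3)$. In the second they cancel in the pairs $(1,2)$ and $(3,0)$. Conjugating part of the walk by a flip leaves exactly a quotient of the form (1). Using two sceneries makes the automorphism mixing. In [HSY] the walk is also made slow in order to get zero entropy, which we do not need.

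The passage from groups to von Neumann algebras, and the use of small self-adjoint perturbations of $1$, follow [AET]. Recording a path as a chain is the device behind the Magnus embedding. Sections 2–4 prove Theorem A. Section 5 proves Theorem B by an independent argument.

## 2. A solvable group of walks and flips

### Affine maps

Write points of $\mathbb Q^2$ as $(x,y)$, and let $\sigma_w$ be translation by $w$. Put
$$L=\left\{\begin{pmatrix}1&b\\0&a\end{pmatrix}:a\in\mathbb Q^\times,\ b\in\mathbb Q\right\},\qquad H=\mathbb Q^2\rtimes L .$$
The group $H$ is solvable. Its subgroup $C$ of horizontal translations is central.

Let $u_0=(0,1)$ and $u_1=(1,1)$, and let $L_i\le L$ be the stabilizer of the line $\mathbb Qu_i$. Then $L_0=\{b=0\}$ and $L_1=\{b=a-1\}$. Hence
$$L_0\cap L_1=\{1\},\qquad \det:L_i\to\mathbb Q^\times\text{ is an isomorphism},$$
and $fu_i=(\det f)u_i$ for $f\in L_i$.

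### Walks

For a non-horizontal affine line $\ell\subset\mathbb Q^2$, let $V_\ell$ be the group of finitely supported functions $\ell\to\mathbb Z$ with sum zero. Let $V=\bigoplus_\ell V_\ell$, with the natural action of $H$. The compact dual group $\widehat V$ is the space of sceneries.

For distinct $P,Q\in\ell$, write $[P,Q]=\delta_Q-\delta_P\in V_\ell$, and put $[P,P]=0$. The homomorphism
$$\rho_\ell:V\to\mathbb Q,\qquad \rho_\ell(v)=\sum_{P\in\ell}v_\ell(P)\,y(P),$$
measures the total rise along $\ell$. It is invariant under translations parallel to $\ell$.

Let $\Lambda_0=V\rtimes H$. For $w$ zero or non-horizontal, define the *step*
$$\mathsf s(w)=[0,w]\,\sigma_w\in\Lambda_0 .$$
The $V$-component of a product of steps is the polygonal path with those sides. We have $\mathsf s(w)\mathsf s(w')=\mathsf s(w+w')$ for parallel $w,w'$, and $f\mathsf s(w)f^{-1}=\mathsf s(fw)$ for $f\in L$. Thus $T_i^s:=\mathsf s(su_i)$, for $s\in\mathbb Q$, is a one-parameter subgroup, and
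$$fT_i^sf^{-1}=T_i^{\,s\det f}\qquad(f\in L_i).\tag{2}$$
We write $T_i=T_i^1$.

### Flips

Let $\mathbb T$ be the unit circle, regarded as a discrete group. Fix any function $\psi:\mathbb Q\to\mathbb T$. Define a character of $V$ by
$$\chi(v)=\prod_{\ell\text{ vertical}}\ \prod_{P\in\ell}\psi(y(P))^{v_\ell(P)} .$$
So $\chi([P,Q])=\psi(y(Q))/\psi(y(P))$ for vertical segments, and $\chi=1$ on all other segments. The character $\chi$ is $C$-invariant.

Let $F$ be the free abelian group on $H/C$, with $H$ acting by left translation. Let $\pi\in F$ be the basis element given by the identity coset. The formula
$$\langle h\cdot\pi,v\rangle=\chi(h^{-1}v)$$
defines an $H$-invariant bicharacter $F\times V\to\mathbb T$. Let $F$ act on $\mathbb T\times V$ by $\phi\cdot(z,v)=(z\langle\phi,v\rangle,v)$, and put
$$\Lambda=\big((\mathbb T\times V)\rtimes F\big)\rtimes H .$$
This group is solvable, and $\mathbb T$ is central in it. The group $\Lambda_0$ is a subgroup of $\Lambda$. It is also the quotient obtained by forgetting $\mathbb T$ and $F$. In $\Lambda$,
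$$\pi v\pi^{-1}=\chi(v)\,v\quad(v\in V),\qquad \pi c\pi^{-1}=c\quad(c\in C).\tag{3}$$

### The dynamical system

Define
$$G=\{(g,g')\in\Lambda\times\Lambda_0:\ g\text{ and }g'\text{ have the same image in }H\}.$$
Identify $\mathbb T$ with the central subgroup $\mathbb T\times\{1\}$. Then
$$\overline G:=G/\mathbb T=(V\oplus F\oplus V)\rtimes H$$
is countable. Since $\sigma_{u_0}$ and $\sigma_{u_1}$ differ by a central element of $H$, the formula
$$\theta(g,g')=(T_0gT_0^{-1},\,T_1g'T_1^{-1})$$
defines an automorphism of $G$. It fixes $\mathbb T$ pointwise.

Set $\tau(g)=g$ for $g\in\mathbb T$, and $\tau(g)=0$ otherwise. This function on $G$ is positive definite, conjugation invariant and $\theta$-invariant. Its GNS representation generates a tracial von Neumann algebra $(M,\tau)$, on which $\theta$ induces a trace-preserving automorphism $\alpha$. We identify elements of $G$ with unitaries of $M$. A set of representatives for $\overline G$ is an orthonormal basis of $L^2(M)$.

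**Lemma 1.** *The algebra $M$ is isomorphic to $R$, and $\alpha$ is mixing.*

*Proof.* The groups $V$ and $F$ consist of finitely supported functions, on pairs $(\ell,P)$ and on $H/C$ respectively. A translation by a non-horizontal vector has only infinite orbits on these two sets. Hence

$(*)$ such a translation has no nonzero periodic point in $V$ or in $F$.

Suppose that $g=((v_0,\phi,v_1),h)\in\overline G$ is fixed by $\theta^m$ for some $m\ge1$. Then $v_ih$ commutes with $T_i^m$ in $\Lambda_0$, for $i=0,1$. Projecting to $H$ shows that the linear part of $h$ fixes $u_0$. It also fixes $(1,0)$, so $h=\sigma_q$ for some $q$. Comparing $V$-components gives
$$v_i+[q,q+mu_i]=[0,mu_i]+\sigma_{mu_i}v_i .$$
Apply $\rho_\ell$ with $\ell=\mathbb Qu_i$. We get $\rho_\ell([q,q+mu_i])=m\ne0$, so $q\in\mathbb Qu_i$. This holds for both $i$, so $q=0$. Now $(*)$ gives $g=1$.

Thus $\alpha$ permutes the orthonormal basis up to scalars, and every orbit except that of $1$ is infinite. So $\alpha$ is mixing.

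Next, every $g\ne1$ in $\overline G$ has an infinite conjugacy class. If its image $h\in H$ is trivial, this follows from $(*)$. Otherwise choose $P$ with $hP\ne P$, and a nonzero segment $v=[P,Q]$. Then $hv\ne v$. Since $V$ is torsion free, the conjugates of $g$ by the multiples of $(0,0,v)$ are distinct.

The Fourier coefficients of a central element of $M$ have constant modulus on each conjugacy class. Therefore $M$ is a $\mathrm{II}_1$ factor. It has separable predual, and it is injective because $G$ is amenable. By Connes' theorem [Co], every such factor is isomorphic to $R$. ∎

## 3. Four-term correlations

**Proposition 2.** *Let $m_0<m_1<m_2<m_3$ be integers, and let $\zeta:\mathbb Z\setminus\{0\}\to\mathbb T$ be arbitrary. There are a mixing automorphism $\alpha$ of $R$ and self-adjoint elements $b_0,b_1,b_2,b_3\in R$, of norm at most $2$, with the following properties.*

*(a) For every $n\ne0$,*
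$$\tau\big(\alpha^{m_0n}(b_0)\,\alpha^{m_1n}(b_1)\,\alpha^{m_2n}(b_2)\,\alpha^{m_3n}(b_3)\big)=\zeta(n).$$

*(b) Let $r\ge1$, and let $s_1<\dots<s_r$ be integers. Then $\tau\big(\alpha^{s_1}(b_{j_1})\cdots\alpha^{s_r}(b_{j_r})\big)=0$ in each of these cases:*

* *all the indices $j_l$ are equal;*
* *$r\le4$, and $(j_1,\dots,j_r)$ is neither $(0,1,2,3)$ nor $(3,2,1,0)$.*

*Proof.* **Step 1: the generators.** With indices modulo 4, put
$$t_j=m_j-m_{j-1},\qquad \lambda_j=-t_j/t_{j+1}.$$
Then $t_1,t_2,t_3>0$ and $t_0=-(t_1+t_2+t_3)$. Hence
$$\lambda_0>1,\qquad\lambda_1<0,\qquad\lambda_2<0,\qquad0<\lambda_3<1.\tag{4}$$

Let $g_j\in L_{j\bmod2}$ be the element of determinant $\lambda_j$. The product $g_0g_1g_2g_3$ has determinant $1$. Its upper right entry is
$$\lambda_3-1+(\lambda_1-1)\lambda_2\lambda_3=-\frac{t_3+t_0+t_1+t_2}{t_0}=0 .$$
So $g_0g_1g_2g_3=1$.

Use the system of Section 2 with $\psi(-t_0n)=\zeta(n)$ for nonzero integers $n$, and $\psi=1$ elsewhere. In $\Lambda$, put
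$$\xi_0=\pi g_0,\qquad \xi_1=g_1,\qquad \xi_2=(g_0g_1)^{-1}\pi^{-1}g_0g_1g_2,\qquad \xi_3=g_3 .$$
The image of $\xi_j$ in $\Lambda_0$ is $g_j$, so $X_j:=(\xi_j,g_j)$ belongs to $G$.

Put $b_j=X_j+X_j^{-1}\in M$, with one exception. If $\lambda_1=-1$, then $X_1$ is an involution, and we put $b_1=X_1$.

**Step 2: the scenery cancels and the flip remains.** We claim that
$$\theta^{m_0n}(X_0)\,\theta^{m_1n}(X_1)\,\theta^{m_2n}(X_2)\,\theta^{m_3n}(X_3)=\zeta(n)\qquad(n\ne0).\tag{5}$$

First consider the unflipped words
$$w_i=T_i^{t_0n}g_0\,T_i^{t_1n}g_1\,T_i^{t_2n}g_2\,T_i^{t_3n}g_3\qquad(i=0,1).$$
By (2), $T_i^{t_jn}g_jT_i^{t_{j+1}n}=g_j$ whenever $j\equiv i\pmod2$. Using $j=0,2$ gives $w_0=g_0g_1g_2g_3=1$. Using $j=1,3$ gives $w_1T_1^{t_0n}=T_1^{t_0n}g_0g_1g_2g_3$, so $w_1=1$.

The second coordinate of the left side of (5) is conjugate to $w_1$, so it equals $1$. The first coordinate is conjugate to
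$$T_0^{t_0n}\xi_0\,T_0^{t_1n}\xi_1\,T_0^{t_2n}\xi_2\,T_0^{t_3n}\xi_3
=T_0^{t_0n}\,(\pi Y\pi^{-1})\,g_0g_1g_2\,T_0^{t_3n}g_3,\tag{6}$$
where
$$Y=g_0T_0^{t_1n}g_1T_0^{t_2n}(g_0g_1)^{-1}=\mathsf s(t_1n\,g_0u_0)\;\mathsf s(t_2n\,g_0g_1u_0).$$
These two steps have vectors $(0,-t_0n)$ and $(t_2n(\lambda_1-1),\,t_0n)$. The first is vertical, the second is not, and their sum is horizontal. By (3),
$$\pi Y\pi^{-1}=\frac{\psi(-t_0n)}{\psi(0)}\,Y=\zeta(n)\,Y .$$
This is our form of (1). So (6) equals $\zeta(n)w_0=\zeta(n)$, which proves (5).

**Step 3: which words can have nonzero trace.** Suppose that
$$\theta^{s_1}(X_{j_1}^{\varepsilon_1})\cdots\theta^{s_r}(X_{j_r}^{\varepsilon_r})\in\mathbb T,$$
where $r\ge1$, each $\varepsilon_l$ is $\pm1$, and $s_1,\dots,s_r$ is strictly monotone. Put
$$h_l=g_{j_l}^{\varepsilon_l},\qquad f_0=1,\qquad f_l=h_1\cdots h_l .$$
Also put $d_l=s_{l+1}-s_l$ for $1\le l<r$, and $d_0=s_1-s_r$.

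Project the two coordinates to $\Lambda_0$ and conjugate by $T_i^{-s_r}$. For $i=0,1$ we obtain
$$1=T_i^{d_0}h_1T_i^{d_1}h_2\cdots T_i^{d_{r-1}}h_r
=\mathsf s(d_0f_0u_i)\cdots\mathsf s(d_{r-1}f_{r-1}u_i)\,f_r.\tag{7}$$
In particular $f_r=1$. By (4) we have $f_1\ne1$, so $r\ge2$.

Let $\mathcal E=\{f_0,\dots,f_{r-1}\}$. For $f\in\mathcal E$ define
$$\mu(f)=\det f\sum_{0\le l<r,\ f_l=f}d_l .$$
The numbers $d_1,\dots,d_{r-1}$ all have the same sign, so $\mu(f)\ne0$ for $f\ne1$. Since $\sum_{l=0}^{r-1} d_l=0$, we also have $\mu(1)=-\sum_{f_l\ne1}d_l\ne0$.

Fix $f\in L$. Apply to the $V$-component of (7) the sum of $\rho_\ell$ over all lines $\ell$ parallel to $fu_i$. The $l$-th side has rise $d_l\det f_l$, and it is parallel to $fu_i$ exactly when $f_l\in fL_i$. Therefore
$$\sum_{f'\in\mathcal E\cap fL_i}\mu(f')=0\qquad(f\in L,\ i=0,1).\tag{8}$$

So a left coset of $L_0$ or $L_1$ that meets $\mathcal E$ contains at least two of its points. A coset of $L_0$ and a coset of $L_1$ share at most one point. It follows that $\mathcal E$ is not contained in a single coset of either subgroup. This has two consequences. The indices $j_l$ are not all equal, and $r\ge|\mathcal E|\ge4$.

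Now let $r=4$. Then $f_0,\dots,f_3$ are distinct, and each coset of $L_0$ or $L_1$ that meets $\mathcal E$ contains exactly two of them. The points $f_{l-1}$ and $f_l$ lie in one coset of $L_{j_l\bmod2}$. Hence the parities of $j_1,\dots,j_4$ alternate. Moreover, (8) gives
$$\lambda_{j_l}^{\varepsilon_l}=\det h_l=-d_{l-1}/d_l\qquad(1\le l\le4,\ d_4:=d_0).\tag{9}$$
The right side is positive for $l=1,4$ and negative for $l=2,3$. By (4), $j_1,j_4\in\{0,3\}$ and $j_2,j_3\in\{1,2\}$. Since the parities alternate, $(j_1,\dots,j_4)$ is $(0,1,2,3)$ or $(3,2,1,0)$. Expanding each $b_j$ into group elements now proves (b).

**Step 4: proof of (a).** Expand the product in (a), and consider a term of nonzero trace. Let $\eta_j=\pm1$ be the exponent of $X_j$ in it. Here $d_l=t_ln$, so (9) says that $\lambda_j^{\eta_j}=\lambda_j$ for all $j$.

By (4), $\eta_0=\eta_3=1$. Also $\eta_1=1$ unless $\lambda_1=-1$, and in that case $b_1$ has only the single term $X_1$.

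Finally, summing the coefficients of the $F$-component defines a homomorphism $G\to\mathbb Z$ that is trivial on $\mathbb T$. It sends $X_0,X_1,X_2,X_3$ to $1,0,-1,0$. Hence $\eta_2=\eta_0=1$. The only contributing term is therefore (5). ∎

## 4. Proof of Theorem A

Fix $k\ge4$ and write $[k]=\{0,\dots,k-1\}$. Products over subsets of $[k]$ are taken in increasing order. A finite tensor product of mixing automorphisms of $R$ is again a mixing automorphism of $R$.

Call a sequence $(c_n)_{n\ge1}$ *realizable* if there are a mixing automorphism $\alpha$ of $R$ and an element $a\ge0$ such that, for all $n\ge1$,
$$\tau\Big(\prod_{i\in I}\alpha^{in}(a)\Big)=\begin{cases}1,&I\subsetneq[k],\\ c_n,&I=[k].\end{cases}$$

**Lemma 3.** *There is $\delta>0$ such that every sequence with $\sup_n|c_n-1|\le\delta^k$ is realizable.*

*Proof.* Let $\zeta:\mathbb Z\setminus\{0\}\to\mathbb T$ be arbitrary. Apply Proposition 2 to each four-element set $J=\{m_0<m_1<m_2<m_3\}\subset[k]$. Use $\zeta$ for one such set, and the constant function $1$ for the others. Denote the resulting automorphism by $\alpha_J$ and the four elements by $b^J_{m_0},\dots,b^J_{m_3}$. Put $b_j^J=1$ for $j\notin J$, and define
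$$\alpha=\bigotimes_J\alpha_J,\qquad B_j=\bigotimes_Jb_j^J,\qquad B=\sum_{j\in[k]}B_j .$$

For nonempty $I\subset[k]$ and $n\ge1$,
$$\tau\Big(\prod_{i\in I}\alpha^{in}(B)\Big)=\sum_{\kappa:I\to[k]}\ \prod_J\tau\Big(\prod_{i\in\kappa^{-1}(J)}\alpha_J^{in}\big(b^J_{\kappa(i)}\big)\Big).$$
In each of the following cases, Proposition 2(b) gives a set $J$ whose factor vanishes.

* *The map $\kappa$ omits at least three values.* Let $J$ consist of three omitted values and one attained value. The corresponding word is nonempty and uses a single letter.
* *The map $\kappa$ omits one or two values.* Let $J$ consist of four values with the smallest fibres. The word is nonempty, omits a letter, and has length at most $4|I|/k\le4$.
* *The map $\kappa$ is a non-monotone permutation of $[k]$.* Choose three positions on which it is not monotone, and let $J$ contain their values.

So only two terms can survive. Both have $I=[k]$, and they are $\kappa(i)=i$ and $\kappa(i)=k-1-i$. By Proposition 2(a), the first contributes $\zeta(n)$. Taking adjoints and applying $\alpha^{-(k-1)n}$ shows that the second contributes $\overline{\zeta(-n)}$.

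Let $\delta^{-1}=k\,2^{\binom k4}$, so that $a=1+\delta B\ge0$. Expanding the products shows that $a$ realizes the sequence
$$1+\delta^k\big(\zeta(n)+\overline{\zeta(-n)}\big).$$
Every complex number of modulus at most $2$ is a sum of two numbers of modulus $1$. So we can choose $\zeta$ to make this sequence equal to $(c_n)$. ∎

**Lemma 4.** *Every bounded sequence is realizable.*

*Proof.* Suppose that $a'$ and $a''$ realize $c'$ and $c''$. In the tensor product system, $a'\otimes a''$ realizes $c'c''$.

If $w$ is a bounded sequence, then $e^{w/m}$ is realizable for large integers $m$, by Lemma 3. Taking the $m$-th tensor power shows that $e^w$ is realizable.

Next put $a=\frac12(a'\otimes1+1\otimes a'')$. Its correlation over $I$ is the average, over $I'\subset I$, of the correlation of $a'$ over $I'$ times the correlation of $a''$ over $I\setminus I'$. Hence $a$ realizes
$$1+2^{-k}(c'+c''-2).\tag{10}$$

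Given a bounded sequence $c$, put $z=2^k(c-1)+2$ and choose a constant $A>1+\sup_n|z_n|$. Both $c'=z+A$ and $c''=-A$ have bounded complex logarithms, so both are realizable. For this choice, (10) equals $c$. ∎

It remains to pass to a projection. Let $(\alpha,a)$ realize $c$. Taking $I=\{0\}$ gives $\tau(a)=1$. Put $\bar a=a/\|a\|$.

The spectral projections $q(t)=1_{(t,1]}(\bar a)$ define a projection $q\in R\,\bar\otimes\,L^\infty[0,1]$ with $\int_0^1q(t)\,dt=\bar a$. Embed $L^\infty[0,1]$, preserving the trace, in the zeroth factor of $R^{\bar\otimes\mathbb Z}$. Then $q$ becomes a projection
$$p\in R\,\bar\otimes\,R^{\bar\otimes\mathbb Z}\cong R,\qquad\tau(p)=\|a\|^{-1}.$$

Let $\tilde\alpha$ be the tensor product of $\alpha$ with the Bernoulli shift. It is mixing. For $n\ge1$ the coordinates $0,n,\dots,(k-1)n$ are distinct, so
$$\tau\Big(\prod_{i\in[k]}\tilde\alpha^{in}(p)\Big)
=\int_{[0,1]^k}\tau\Big(\prod_{i\in[k]}\alpha^{in}(q(t_i))\Big)\,dt
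=\tau\Big(\prod_{i\in[k]}\alpha^{in}(\bar a)\Big)=c_n\,\tau(p)^k .$$
This proves Theorem A. ∎

## 5. Proof of Theorem B

### The tracial case

Suppose that $\varphi=\tau$ is a trace. Put $\gamma=\alpha\beta^{-1}$, and let $Q$ be its fixed-point algebra. Since $\alpha$ and $\beta$ commute, both preserve $Q$. Let $E:M\to Q$ be the trace-preserving conditional expectation, and let $e$ be the projection of $L^2(M)$ onto $L^2(Q)$.

We use the following standard facts about the Jones basic construction $\mathcal B=(M\cup\{e\})''$; see [SS, Chapter 4].

* $\mathcal B$ is the commutant of the right action of $Q$ on $L^2(M)$.
* $exe=E(x)e$ for $x\in M$, and $e\mathcal Be=Qe$.
* $\mathcal D=\operatorname{span}MeM$ is a weakly dense $*$-subalgebra of $\mathcal B$.
* $\mathcal B$ has a unique faithful normal semifinite trace with $\operatorname{Tr}(xey)=\tau(xy)$ for $x,y\in M$.

On $\mathcal B$, the norms $\|\cdot\|_1$ and $\|\cdot\|_2$ refer to $\operatorname{Tr}$. On $M$ they refer to $\tau$. Let $\mathfrak m=\{z\in\mathcal B:\|z\|_1<\infty\}$. In both algebras,
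$$\|z\|_2^2\le\|z\|\,\|z\|_1.\tag{11}$$

Restricting normal functionals from $\mathcal B$ to $M$ gives a contraction $\Phi:L^1(\mathcal B)\to L^1(M)$. It is characterized by $\tau(\Phi(z)x)=\operatorname{Tr}(zx)$ for $x\in M$, so $\Phi(xey)=xy$. This is the pull-down map of subfactor theory [PP, SS].

Let $U_\alpha,U_\beta,U_\gamma$ be the unitaries of $L^2(M)$ induced by the three automorphisms. Conjugation by $U_\beta$ fixes $e$ and preserves $M$, so it is a $\operatorname{Tr}$-preserving automorphism of $\mathcal B$. Since $\gamma$ fixes $Q$ pointwise, $U_\gamma\in\mathcal B$ and $U_\gamma e=e$. Therefore
$$W(z)=U_\alpha zU_\beta^*=U_\gamma\,(U_\beta zU_\beta^*)$$
is a linear bijection of $\mathcal B$ that preserves $\|\cdot\|$, $\|\cdot\|_1$ and $\|\cdot\|_2$. It satisfies $W(xey)=\alpha(x)\,e\,\beta(y)$.

For $z\in\mathfrak m$ define
$$A_I(z)=\frac1{|I|}\sum_{n\in I}\Phi(W^nz).$$
Then $\|A_I(z)\|_1\le\|z\|_1$, and the averages in Theorem B are $A_I(aeb)$.

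**Lemma 5.** *For every $z\in\mathfrak m$,*
$$\limsup_{|I|\to\infty}\|A_I(z)\|_1\le\|z\|_2 .$$

*Proof.* First let $z=\sum_ix_iey_i\in\mathcal D$. Applying $\beta^{-n}$ gives
$$\|\Phi(W^nz)\|_2^2=\Big\|\sum_i\gamma^n(x_i)y_i\Big\|_2^2=\sum_{i,j}\tau\big(y_i^*\gamma^n(x_i^*x_j)y_j\big).$$
By the mean ergodic theorem, the average of this over $I$ tends to
$$\sum_{i,j}\tau\big(y_i^*E(x_i^*x_j)y_j\big)=\operatorname{Tr}(z^*z).$$
Since $\|\cdot\|_1\le\|\cdot\|_2$ on $M$, the Cauchy–Schwarz inequality gives the claim for $z\in\mathcal D$.

It remains to approximate any $z\in\mathfrak m$ by elements of $\mathcal D$ in both norms at once. By Kaplansky's density theorem, there is a net of self-adjoint contractions $d_\nu\in\mathcal D$ tending strongly to $1$. Since $e\mathcal Be=Qe$, we have $d_\nu zd_\nu\in\mathcal D$.

Use the polar decomposition to write $z=z_1z_2$ with $z_1,z_2\in\mathcal B$ of finite $2$-norm. Normality of the trace gives $d_\nu z_1\to z_1$ and $z_2d_\nu\to z_2$ in $\|\cdot\|_2$. Hence $d_\nu zd_\nu\to z$ in $\|\cdot\|_1$. By (11), it also converges in $\|\cdot\|_2$. ∎

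Put $\xi=aeb$ and $\xi_K=\frac1K\sum_{h=1}^KW^h\xi$. The map $W$ extends to a unitary of $L^2(\mathcal B)$. So $\xi_K\to P\xi$ in $L^2(\mathcal B)$, where $P$ is the projection onto the $W$-fixed vectors.

We claim that $P\xi\in\mathfrak m$. We have $\|\xi_K\|\le\|\xi\|$ and $\|\xi_K\|_1\le\|\xi\|_1<\infty$. Let $\xi_\infty\in\mathcal B$ be a $\sigma$-weak cluster point of $(\xi_K)$. The function
$$\|z\|_1=\sup\{|\operatorname{Tr}(yz)|:y\in\mathfrak m,\ \|y\|\le1\}$$
is $\sigma$-weakly lower semicontinuous on $\mathcal B$, so $\xi_\infty\in\mathfrak m$. For every $y\in\mathfrak m$,
$$\operatorname{Tr}(y^*\xi_\infty)=\lim_K\operatorname{Tr}(y^*\xi_K)=\langle y,P\xi\rangle .$$
Hence $P\xi=\xi_\infty$, which proves the claim.

Since $P\xi$ is fixed by $W$,
$$A_I(\xi)-\Phi(P\xi)=A_I(\xi-\xi_K)+A_I(\xi_K-P\xi).$$
By telescoping, the first term on the right has $1$-norm at most $2K\|\xi\|_1/|I|$. Applying Lemma 5 to the second term gives
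$$\limsup_{|I|\to\infty}\|A_I(\xi)-\Phi(P\xi)\|_1\le\|\xi_K-P\xi\|_2 .$$
Letting $K\to\infty$ proves convergence in $L^1(M)$. The averages have operator norm at most $\|a\|\|b\|$, so by (11) they are also Cauchy in $L^2(M)$. Thus
$$\frac1{|I|}\sum_{n\in I}\alpha^n(a)\beta^n(b)\longrightarrow\Phi\big(P(aeb)\big)\quad\text{in }L^2(M).$$
This settles Problems 1 and 2.

### General states

We use Haagerup's reduction theorem [HJX, §2] in the following form. Let $\mathcal R=M\rtimes_{\sigma^\varphi}\mathbb Z[1/2]$ be the crossed product by the modular group, with canonical unitaries $\lambda(t)$ and dual state $\hat\varphi$. Then $\{\lambda(t)\}''$ lies in the centralizer of $\hat\varphi$. It contains positive invertible elements $D_m$ such that the centralizers $\mathcal R_m$ of $\varphi_m=\hat\varphi(D_m\,\cdot)$ increase and have $\sigma$-weakly dense union.

The automorphisms $\alpha,\beta$ commute with $\sigma^\varphi$. So they extend to commuting automorphisms of $\mathcal R$ that fix every $\lambda(t)$ and preserve $\hat\varphi$. They therefore preserve $\varphi_m$ and $\mathcal R_m$.

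The functional $\varphi_m$ is a finite trace on $\mathcal R_m$, and the norms $\|\cdot\|_{\varphi_m}$ and $\|\cdot\|_{\hat\varphi}$ are equivalent on $\mathcal R$. By the tracial case, the averages converge in $\|\cdot\|_{\hat\varphi}$ for all $a',b'\in\bigcup_m\mathcal R_m$.

For $y\in\mathcal R_m$ and $x\in\mathcal R$, we have $\|xy\|_{\varphi_m}\le\|y\|\,\|x\|_{\varphi_m}$. So there is a constant $C_m$ such that, for $b'\in\mathcal R_m$ and all $n$,
$$\|\alpha^n(a)\beta^n(b)-\alpha^n(a')\beta^n(b')\|_{\hat\varphi}
\le\|a\|\,\|b-b'\|_{\hat\varphi}+C_m\|b'\|\,\|a-a'\|_{\hat\varphi}.$$
Choosing first $b'$ and then $a'$ in $\bigcup_m\mathcal R_m$ makes the right side arbitrarily small. Hence the averages for $a,b$ are Cauchy in $\|\cdot\|_\varphi$. They are bounded in operator norm, so they converge to an element of $M$. This proves Theorem B. ∎
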